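\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\Lg}{\mathbf{L}}
\newcommand{\IL}{\mathbf{IL}}
\newcommand{\Kn}{\mathbf{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Flat}{\mathrm{Flat}}
\newcommand{\Ring}{\mathrm{Ring}}
\newcommand{\Dense}{\mathrm{Dense}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Fst}{\mathrm{Fst}}
\newcommand{\Suc}{\mathrm{Suc}}
\newcommand{\Fin}{\mathrm{Fin}}
\DeclareMathOperator{\cl}{cl}
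\DeclareMathOperator{\intr}{int}

\title{Intuitionistic Predicate Logics of Polish Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every topological space $X$ determines a first-order logic $\Lg(X)$, in which
truth values are open subsets of $X$ and quantifiers range over a constant
domain. It is shown that for Polish $X$ this logic is axiomatizable iff $X$ has
finite Cantor--Bendixson rank, or the isolated points are dense and some open
set has uncountably many quasi-components, or some nonempty open set has only
nowhere dense quasi-components. The logic is identified in each case. The last
condition is necessary and sufficient for the completeness of intuitionistic
predicate logic, and this holds for all second countable spaces. The spaces with
an axiomatizable negation-free fragment are also determined, and all locally
connected Polish spaces without isolated points are shown to have the same logic.
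\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

The open subsets of a topological space $X$ form a complete Heyting algebra, so
they can serve as truth values for a first-order language. The sentences which
always receive the value $X$ form a logic $\Lg(X)$ containing intuitionistic
predicate logic $\IL$. Without quantifiers, the choice of space matters little:
all separable metrizable spaces without isolated points yield intuitionistic
propositional logic. With quantifiers it does matter. The Cantor space yields
$\IL$, and the unit interval does not. This raises two questions. For which
spaces is $\IL$ complete? And for which spaces is $\Lg(X)$ axiomatizable at all,
that is, recursively enumerable (r.e.)? We answer the first question for all
second countable spaces and the second for all Polish spaces.

Our model is the work of Baaz, Preining and Zach \cite{BPZ} on G\"odel logics,
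whose truth values form a closed subset of $[0,1]$. They decide axiomatizability
by a Cantor--Bendixson analysis of that set. If it is large enough, a syntactic
model can be placed inside it. If it is not, a formula can describe a
construction in levels which would produce a dense-in-itself set if it went on
forever. The number of levels must then be finite. So the logic can express
finiteness, and it is not r.e.

Applied to the points of $X$, this analysis gives the wrong answer, since the
Cantor space and the interval are both perfect. We apply it instead to the
\emph{quasi-components} of the open subsets of $X$. These are the classes of
points which decidable formulas cannot tell apart. For the corresponding
derivative the Cantor space is perfect, while the interval behaves like a single
point.

\subsection{History of the topological semantics}

The propositional completeness theorem is due to Tarski \cite{Tarski}.
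Bezhanishvili, Gabelaia and Lucero-Bryan \cite{BGL} completed the propositional
picture by listing the modal logics of all metric spaces. Quantifiers were
interpreted in lattices of this kind by Mostowski \cite{Mostowski}, and Rasiowa
and Sikorski \cite{RS} proved $\IL$ complete for the topological semantics.
Completeness is also known for particular spaces, including the irrationals and
the rationals; see \cite{Kremer14,Kremer19}.

The closest earlier result is Kremer's theorem \cite{Kremer19} that $\IL$ is
strongly complete for every zero-dimensional metrizable space without isolated
points. He also shows, building on Moerdijk \cite{Moerdijk}, that
zero-dimensionality can be dropped if the domain is allowed to vary. For constant
domains it cannot simply be dropped. Urzyczyn \cite{Urzyczyn} pointed out that
the unprovable sentence
\[
\forall a(P(a)\lor\neg P(a))\to\exists a\,P(a)\lor\forall a\,\neg P(a)
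\]
is valid on the real line. We know of no earlier exact criterion for
completeness. The one given here contains the separable case of Kremer's theorem,
and it also covers many connected spaces.

For Kripke semantics, Yokota \cite{Yokota} axiomatized the frames of bounded
height, and Skvortsov \cite{Skvortsov} proved that the logic of all finite frames
is not r.e.

\subsection{Overview of the results}

Let $\IL_0$ be $\IL$ with the double negation shift. Let $\Kn_n$ be the logic of
Kripke models of height at most $n$. The main result is the following.

\begin{theorem}\label{main}
Let $X$ be a nonempty Polish space. Then $\Lg(X)$ is r.e.\ if and only if one of
the following holds.
\begin{enumerate}
\item $X$ has finite Cantor--Bendixson rank $n$. In this case $\Lg(X)=\Kn_n$.
\item The isolated points are dense in $X$, and some open subset has uncountably
many quasi-components. In this case $\Lg(X)=\IL_0$.
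\item Some nonempty open subset has only nowhere dense quasi-components. In this
case $\Lg(X)=\IL$.
\end{enumerate}
For every other nonempty Polish space, $\Lg(X)$ is $\Pi^0_2$-hard.
\end{theorem}

Sections~\ref{prelim} and~\ref{topology} contain the logical and topological
preliminaries. Cases (2) and (3) are treated in Section~\ref{many}, and case (1)
in Section~\ref{finite}. The remaining spaces fall into three classes, which are
treated in Section~\ref{few}.

In Section~\ref{fragment} we show that the $\bot$-free fragment of $\Lg(X)$ is
r.e.\ iff $X$ is uncountable or has finite rank. In Section~\ref{lc} we show that
all locally connected Polish spaces without isolated points have the same logic.

\section{Preliminaries}\label{prelim}

\subsection{Syntax and semantics}

The language has countably many predicate symbols of each arity, the connectives
$\land,\lor,\to,\bot$, and both quantifiers. It has no equality and no function
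symbols. We write $\neg A$ for $A\to\bot$. Elements of a domain are used as their
own names.

\begin{definition}
An \emph{interpretation} on a space $X$ consists of a nonempty set $D$ and an
open set $\val{P(\bar a)}\subseteq X$ for each predicate symbol $P$ and each tuple
$\bar a$ from $D$ of the right length. We put $\val\bot=\emptyset$, read $\land$
and $\lor$ as intersection and union, and let
\begin{align*}
\val{B\to C}&=X\setminus\cl(\val B\setminus\val C),\\
\val{\exists v\,B(v)}&=\bigcup_{a\in D}\val{B(a)},\qquad
\val{\forall v\,B(v)}=\intr\bigcap_{a\in D}\val{B(a)}.
\end{align*}
A sentence is \emph{valid} in $X$ if it has value $X$ in every interpretation.
The set of valid sentences is $\Lg(X)$. For a set of sentences $\Gamma$ we write
$\Gamma\models_X A$ if $\intr\bigcap_{B\in\Gamma}\val B\subseteq\val A$ in every
interpretation.
\end{definition}

\subsection{Axioms and deduction systems}

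The system $\IL_0$ is obtained from $\IL$ by adding the universal closures of the
instances of
\[
\forall v\,\neg\neg B(v)\to\neg\neg\forall v\,B(v).
\]
This is the axiom which \cite{BPZ} use for G\"odel sets with $0$ isolated. We need
Glivenko's theorem for $\IL_0$: a set of sentences which is consistent in $\IL_0$
is classically consistent \cite{Gabbay}.

\begin{proposition}\label{sound}
If $\Gamma\vdash_{\IL}A$, then $\Gamma\models_X A$. If the isolated points are
dense in $X$, the same holds for $\IL_0$.
\end{proposition}

\begin{proof}
The first claim is standard \cite{RS}. For the second, note that an isolated
point of $\val{\forall v\,\neg\neg B(v)}$ lies in every $\val{B(a)}$, and hence in
$\val{\forall v\,B(v)}$. So $\val{\forall v\,\neg\neg B(v)}$ is an open subset of
$\cl\val{\forall v\,B(v)}$.
\end{proof}

For $n\ge1$, let $\Kn_n$ be the set of sentences forced throughout every Kripke
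model, with increasing domains, that has no chain of more than $n$ worlds. These
models form an elementary class of two-sorted structures. Hence $\Kn_n$ is r.e.,
uniformly in $n$, and each sentence outside $\Kn_n$ fails at the root of a
countable such model. Explicit axioms for $\Kn_n$ are given in \cite{Yokota}; we
will not use them.

\subsection{Relationships between logics of spaces}

The values of $B\to C$ and $\forall v\,B(v)$ are the complements of the closures
of
\[
\val B\setminus\val C\qquad\text{and}\qquad
\bigcup_a\bigl(X\setminus\val{B(a)}\bigr),
\]
respectively. Call sets of these two forms the \emph{exceptional sets} of the
interpretation.

\begin{lemma}\label{pull}
Let $g\colon Y\to X$ be continuous. Given an interpretation on $X$, interpret the
atoms on $Y$ by their preimages. If $g^{-1}(\cl E)=\cl g^{-1}(E)$ for all
exceptional sets $E$, then each sentence $A$ has value $g^{-1}\val A$ on $Y$.
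\end{lemma}

\begin{proof}
By induction on $A$. Preimages commute with unions, intersections and
complements, and the hypothesis takes care of the closures.
\end{proof}

The hypothesis holds for the inclusion of an open subspace $V$. Moreover, an
interpretation on $V$ is also an interpretation on $X$. This gives a test which
we will use without further mention:
\begin{quote}
$B\to C\notin\Lg(X)$ iff there are an open $V\subseteq X$ and an interpretation
on $V$ with $\val B=V$ and $\val C\ne V$.
\end{quote}

\begin{lemma}[L\"owenheim--Skolem]\label{LS}
If $X$ is second countable, every interpretation can be restricted to a countable
subdomain without changing the values of sentences over that subdomain.
\end{lemma}

\begin{proof}
Fix a countable base, and close a nonempty countable set under the following
choices. For $\exists v\,B(v)$, choose countably many $a$ such that the sets
$\val{B(a)}$ cover $\val{\exists v\,B(v)}$. For $\forall v\,B(v)$ and each basic
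$N\not\subseteq\bigcap_a\val{B(a)}$, choose $a$ with $N\not\subseteq\val{B(a)}$.
The claim follows by induction on formulas.
\end{proof}

\section{Topology and definability}\label{topology}

\subsection{Perfect sets and quasi-components}

A space is \emph{crowded} if it has no isolated points. Put $X^{(0)}=X$, and let
$X^{(k+1)}$ be the set of non-isolated points of $X^{(k)}$. The space $X$ has
\emph{rank $n$} if $X^{(n)}=\emptyset\neq X^{(n-1)}$. By the Cantor--Bendixson
theorem, a Polish space has a largest crowded subset, its \emph{perfect kernel},
which is closed and has countable complement \cite{Kechris}. A Polish space of
finite rank is therefore countable. Countable metrizable spaces have a base of
clopen sets.

The \emph{quasi-component} $Q_V(x)$ of a point $x$ in a space $V$ is the
intersection of the clopen subsets of $V$ which contain $x$. The quasi-components
are closed and partition $V$. Any union of clopen sets is a union of
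quasi-components.

\begin{definition}
Let $F$ be closed in $V$. Then $F^*$ is the set of $x\in F$ such that, for every
neighborhood $N$ of $x$, the set $N\cap F$ meets at least two quasi-components of
$V$. The $k$-th iterate is written $F^{*k}$, with $F^{*0}=F$.

A space $X$ has \emph{unbounded depth} if for each $n$ there is an open
$V\subseteq X$ with $V^{*n}\ne\emptyset$. Otherwise it has \emph{bounded depth}.
\end{definition}

The operation $*$ depends on $V$, which will always be clear from the context.
The set $F^*$ is closed, and $F\subseteq G$ implies $F^*\subseteq G^*$. We have
$V^*=V$ iff all quasi-components of $V$ are nowhere dense. If $V$ is countable
and metrizable, its quasi-components are points and $V^{*k}=V^{(k)}$.

\begin{lemma}\label{baire}
Let $V$ be Polish with countably many quasi-components, and let $F\subseteq V$ be
closed and nonempty. Then $F^*\neq F$.
\end{lemma}

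\begin{proof}
By the Baire category theorem, some quasi-component contains a nonempty
relatively open subset of $F$. That subset is disjoint from $F^*$.
\end{proof}

\begin{lemma}\label{extend}
Let $N$ be metrizable, and let $Y\subseteq N$ be closed with $N\setminus Y$
countable. Every clopen subset $H$ of $Y$ is the intersection of $Y$ with a
clopen subset of $N$.
\end{lemma}

\begin{proof}
Take a continuous $g\colon N\to[0,1]$ which is $0$ on $H$ and $1$ on
$Y\setminus H$. Its range is countable, so it omits some $r\in(0,1)$. The set
$\{x:g(x)<r\}$ is as required.
\end{proof}

\subsection{Relation to the logics}

Throughout this subsection we consider interpretations on a space $V$. For $F$
closed and $W$ open, let $\partial_FW=\cl(W\cap F)\setminus W$. This is the
boundary of $W\cap F$ in $F$. If $p$ is a formula with $\val p=V\setminus F$, then
$\val{B\to p}=V\setminus\cl(\val B\cap F)$. Consequently
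\begin{equation}\label{bd}
V\setminus\val{\forall v\,(B(v)\lor(B(v)\to p))}
=\cl\bigcup_a\partial_F\val{B(a)}.
\end{equation}

Let $\Dec(B)$ be the universal closure of $B\lor\neg B$. It has value $V$ iff all
instances of $B$ have clopen values. For a predicate symbol $P$, we write
$\Dec(P)$ for $\Dec(P(\bar v))$ with $\bar v$ distinct variables. Fix a binary
symbol $P$ and put
\[
\Flat(p)\equiv\forall b\,\bigl(\exists a\,P(a,b)\lor(\exists a\,P(a,b)\to p)\bigr).
\]
The next lemma says that this formula expresses the operation $*$.

\begin{lemma}\label{flat}
(a) If $\val{\Dec(P)}=V$ and $\val p=V\setminus F$, then
$V\setminus\val{\Flat(p)}\subseteq F^*$.

(b) Let $V$ be second countable and let $F_0,\dots,F_n$ be closed. Then $P$ can be
interpreted over the domain $\N$ so that $\val{\Dec(P)}=V$, and so that
$\val{\Flat(p)}=V\setminus F_j^*$ whenever $\val p=V\setminus F_j$.
\end{lemma}

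\begin{proof}
(a) Each $W_b=\val{\exists a\,P(a,b)}$ is a union of quasi-components. If
$x\in\partial_FW_b$, then $x\in F\setminus W_b$ and every neighborhood of $x$ meets
$F\cap W_b$. So $x\in F^*$. Now use \eqref{bd} and the fact that $F^*$ is closed.

(b) Choose points $z_b$ $(b\in\N)$ which include a dense subset of each $F_j^*$.
The set $V\setminus Q_V(z_b)$ is a union of clopen sets, and by second
countability it is a union of countably many. Let these be the $\val{P(a,b)}$,
$a\in\N$. If $z_b\in F_j^*$, every neighborhood of $z_b$ meets
$F_j\setminus Q_V(z_b)$, so $z_b\in\partial_{F_j}W_b$. Apply \eqref{bd} and (a).
\end{proof}

We also need to describe classical structures, as is done with crisp formulas in
\cite{BPZ}. Let $B$ be a classical sentence, rewritten with $\neg,\land,\exists$
only. Let $B^\circ$ be the conjunction of $B$ with $\Dec(C)$ for all subformulas
and all predicate symbols $C$ of $B$. For $x\in V$, let $M_x$ be the classical
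structure on $D$, for the symbols of $B$, in which an atom is true iff its value
contains $x$.

\begin{lemma}\label{crisp}
(a) If $\val{B^\circ}=V$, then each $M_x$ is a model of $B$, and $M_x$ depends only
on $Q_V(x)$.

(b) If $M\models B$, and atoms are given the value $V$ or $\emptyset$ according to
their truth in $M$, then $\val{B^\circ}=V$.
\end{lemma}

\begin{proof}
(a) The atoms have clopen values, which gives the second claim. All instances $C$
of subformulas of $B$ have clopen values too, so $\val{\neg C}=V\setminus\val C$.
By induction, $x\in\val C$ iff $M_x\models C$.

(b) On $\{\emptyset,V\}$ all the operations are classical.
\end{proof}

\section{Spaces with many quasi-components}\label{many}

\subsection{A completeness construction}

We carry out a Henkin construction at all points of a space at once. At each
stage the space is divided into finitely many clopen cells, and each cell carries
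the sentences accepted so far at its points. A marked point in the cell has the
job of keeping one sentence false. Since finitely many marked points can be
separated by clopen sets, we do not need a clopen base. Countably many
quasi-components may be set aside; they will receive classical theories.

\begin{theorem}\label{henkin}
Let $V$ be second countable. Let $\mathcal Z$ be a countable set of
quasi-components of $V$, with union $Z\neq V$. Suppose that every open set not
contained in $Z$ meets at least two quasi-components outside $\mathcal Z$. Let
$\mathbf S$ be $\IL$ or $\IL_0$, where in the first case we require
$\mathcal Z=\emptyset$.

If $\Gamma\nvdash_{\mathbf S}A$, there is an interpretation on $V$ with countable
domain such that $\val B=V$ for all $B\in\Gamma$ and $\val A\neq V$.
\end{theorem}

\begin{proof}
Add a countably infinite set $D$ of new constants, and write $\Delta\vdash B$ for
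$\Gamma\cup\Delta\vdash_{\mathbf S}B$. Fix a countable base of $V$.

A \emph{state} is a finite partition of $V$ into nonempty clopen \emph{cells},
each of which is active or finished.
\begin{itemize}
\item An \emph{active} cell $G$ has a label $(\Delta,m,E)$. Here $\Delta$ is a
finite set of sentences, $m\in G\setminus Z$ is the \emph{marker}, and $E$ is a
sentence with $\Delta\nvdash E$.
\item A \emph{finished} cell is labelled by a maximal classically consistent set
$\Delta\supseteq\Gamma$ which has witnesses in $D$ for its existential sentences.
\end{itemize}
The first state has the single active cell $V$, labelled $(\emptyset,m_0,A)$ for
some $m_0\notin Z$. List the following countably many tasks so that each occurs
infinitely often. At each stage, apply the current task to every active cell $G$,
with label $(\Delta,m,E)$ say. If the condition of the task is not met, leave the
cell unchanged.

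\begin{enumerate}
\item \emph{The task for $B\lor C$.} If $\Delta\vdash B\lor C$, add $B$ or $C$ to
$\Delta$, keeping $\Delta\nvdash E$. One of the two choices does so.

\item \emph{The task for $\exists v\,B(v)$.} If $\Delta\vdash\exists v\,B(v)$, add
$B(c)$ to $\Delta$, where $c$ does not occur in $\Delta$, $E$ or $B$.

\item \emph{The task for $B\to C$ and a basic set $N$.} Suppose
$\Delta\nvdash B\to C$ and $N\cap G\not\subseteq Z$. By hypothesis there is a point
$m'\in(N\cap G)\setminus Z$ outside $Q_V(m)$. Split $G$ into clopen sets $G_0\ni m$
and $G_1\ni m'$. The cell $G_0$ keeps the old label, and $G_1$ gets the label
$(\Delta\cup\{B\},m',C)$.

\item \emph{The task for $\forall v\,B(v)$ and a basic set $N$.} Suppose
$\Delta\nvdash\forall v\,B(v)$ and $N\cap G\not\subseteq Z$. Proceed as in (3), but
give $G_1$ the label $(\Delta,m',B(c))$, where $c$ does not occur in $\Delta$ or
$B$.

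\item \emph{The task for $Q\in\mathcal Z$.} Suppose $Q$ meets $G$, so that
$Q\subseteq G$. As $m\notin Q$, we can split $G$ into clopen sets $G_0\ni m$ and
$G_1\supseteq Q$. The cell $G_0$ keeps the old label, and $G_1$ becomes finished,
with a label extending $\Gamma\cup\Delta$. Such a label exists: here
$\mathbf S=\IL_0$, so $\Gamma\cup\Delta$ is classically consistent by Glivenko's
theorem, and it contains only finitely many constants from $D$.
\end{enumerate}

For $x\in V$, the sets $\Delta$ of the successive cells containing $x$ increase.
Let $\Gamma_x$ consist of the sentences $B$ with $\Delta\vdash B$ for one of these
sets, and put $|B|=\{x:B\in\Gamma_x\}$. We have:
\begin{itemize}
\item[(i)] $|B|$ is open, being a union of cells.
\item[(ii)] $\Gamma_x$ is consistent, deductively closed and contains $\Gamma$. It
contains a disjunct of each of its disjunctions and an instance of each of its
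existential sentences. If $x$ ever lies in a finished cell, $\Gamma_x$ is the
label of that cell and this is clear. Otherwise it follows from tasks (1) and (2).
\item[(iii)] If $(\Delta,m,E)$ is ever a label, then $E\notin\Gamma_m$. Indeed, $m$
remains a marker, with the same $E$, at all later stages.
\item[(iv)] If $x\notin|B\to C|$, then $x\in\cl(|B|\setminus|C|)$.
\item[(v)] If $x\notin|\forall v\,B(v)|$, then
$x\in\cl\bigcup_{c\in D}(V\setminus|B(c)|)$.
\end{itemize}
To see (iv), suppose first that $x$ ever lies in a finished cell. Then $\Gamma_x$
is classical, so $x$ itself is in $|B|\setminus|C|$. Otherwise $x\notin Z$, by task
(5). Let $N$ be a basic neighborhood of $x$. At a stage devoted to $B\to C$ and
$N$, the cell of $x$ meets the condition of task (3). By (iii), the new marker
lies in $N\cap(|B|\setminus|C|)$. The proof of (v) is the same, using the witnesses
in finished cells and task (4).

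Take $D$ as the domain, and put $\val B=|B|$ for atomic $B$. We show by induction
that $\val B=|B|$ for all sentences. The cases $\bot,\land,\lor,\exists$ follow
from (ii). The set $|B\to C|$ is open and disjoint from $|B|\setminus|C|$, so it is
contained in $\val{B\to C}$; the converse inclusion is (iv). The case of $\forall$
follows in the same way from (v). Finally, $m_0\notin\val A$ by (iii).
\end{proof}

\subsection{The quasi-components are nowhere dense}

\begin{theorem}\label{criterion}
For a nonempty second countable space $X$ the following are equivalent.
\begin{enumerate}
\item[(a)] Some nonempty open $V\subseteq X$ has only nowhere dense
quasi-components.
\item[(b)] For all $\Gamma$ and $A$, $\Gamma\models_XA$ iff $\Gamma\vdash_{\IL}A$.
\item[(c)] $\Lg(X)=\IL$.
\item[(d)] The sentence $\Dec(P)\to\neg\neg\Flat(\bot)$ is not valid in $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
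(a)$\Rightarrow$(b): Use Proposition~\ref{sound}, and Theorem~\ref{henkin} with
$\mathcal Z=\emptyset$. The interpretation on $V$ given by that theorem, regarded as
an interpretation on $X$, shows that $\Gamma\not\models_XA$.

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(d): The Cantor space $V$ satisfies $V^*=V$. By
Lemma~\ref{flat}(b) it has an interpretation with $\val{\Dec(P)}=V$ and
$\val{\Flat(\bot)}=\emptyset$. So the sentence is not provable in $\IL$.

(d)$\Rightarrow$(a): In a refuting interpretation, the open set
$V=\val{\Dec(P)}\setminus\cl\val{\Flat(\bot)}$ is nonempty. Restrict to $V$. Then
$V^*=V$ by Lemma~\ref{flat}(a).
\end{proof}

\begin{example}
$\IL$ is strongly complete for the cone over the Cantor space $2^\omega$, which is
contractible: take $V=2^\omega\times(0,1]$.

It is also strongly complete for every nondegenerate indecomposable metric
continuum, such as the pseudo-arc or the dyadic solenoid. Let $V$ be the interior
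of a closed ball $H\neq X$. Each quasi-component of $V$ lies in a quasi-component
of the compact set $H$. The latter is a proper subcontinuum of $X$, and so is
nowhere dense.
\end{example}

\subsection{The isolated points are dense}

\begin{theorem}\label{dns}
Let $X$ be second countable with a dense set of isolated points. Suppose some
open $V\subseteq X$ has uncountably many quasi-components. Then
$\Gamma\models_XA$ iff $\Gamma\vdash_{\IL_0}A$.
\end{theorem}

\begin{proof}
If: This is Proposition~\ref{sound}.

Only if: Fix a countable base of $V$. Let $O$ be the union of the basic sets which
meet only countably many quasi-components of $V$. Let $\mathcal Z$ be the set of
quasi-components which meet $O$, and let $Z$ be its union. Then $\mathcal Z$ is
countable, so $Z\ne V$. An open set not contained in $Z$ is not contained in $O$,
so it meets uncountably many quasi-components. Hence Theorem~\ref{henkin} applies.
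\end{proof}

An example is the Cantor set together with the midpoints of its gaps.

\section{Spaces of finite rank}\label{finite}

\begin{lemma}\label{ontoframe}
Let $V$ be countable and metrizable, and let $x\in V^{(n-1)}$. Let $W$ be a
countable rooted poset with no chain of more than $n$ elements. There is a map
$f\colon V\to W$ sending $x$ to the root such that, for every $y\in V$, all
sufficiently small neighborhoods of $y$ have image $\up f(y)=\{w:w\ge f(y)\}$.
\end{lemma}

\begin{proof}
By induction on $n$. If $W$ has one element there is nothing to prove. Otherwise
$n\ge2$. Choose a clopen neighborhood base $V=N_0\supseteq N_1\supseteq\cdots$ at $x$
such that each $V_k=N_k\setminus N_{k+1}$ meets $V^{(n-2)}$. List the elements of $W$
other than the root as $w_0,w_1,\dots$, each infinitely often. Map $V_k$ to
$\up w_k$ by the induction hypothesis, and send $x$ to the root. Every neighborhood
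of $x$ contains almost all $V_k$, so its image is $W$.
\end{proof}

\begin{theorem}\label{rank}
If $X$ is a Polish space of rank $n$, then $\Lg(X)=\Kn_n$.
\end{theorem}

\begin{proof}
Suppose $A\notin\Kn_n$. Take a countable Kripke model on a rooted poset $W$, of
height at most $n$ and with domains $D_w$, whose root does not force $A$. Let
$f\colon X\to W$ be as in Lemma~\ref{ontoframe}.

We pass to a constant domain by using sections, a familiar device for
zero-dimensional spaces (cf.\ \cite{Kremer19}). Let $D$ be the set of locally
constant functions $d$ on $X$ with $d(y)\in D_{f(y)}$ for all $y$. Every
$a\in D_{f(y)}$ is $d(y)$ for some $d\in D$: let $d$ be $a$ on a small clopen
neighborhood of $y$, and a fixed element of the root domain elsewhere. Put
\[
|B(\bar d)|=\{y:f(y)\Vdash B(\bar d(y))\}.
\]
These sets are open. Use them as the values of the atoms. Then
$\val{B(\bar d)}=|B(\bar d)|$ for all $B$, by induction.

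The cases $\bot,\land,\lor,\exists$ are immediate. For $\to$ and $\forall$,
openness gives the inclusion $\supseteq$. Conversely, suppose $f(y)$ does not force
the formula, and let $w\ge f(y)$ be a world witnessing this. Every neighborhood of
$y$ contains a point $z$ with $f(z)=w$ and $\bar d(z)=\bar d(y)$. This point lies in
the exceptional set of the formula; in the case of $\forall$, we use that every
element of $D_w$ has the form $d(z)$. So $y$ is not in the value of the formula.
This completes the induction, and it follows that $A\notin\Lg(X)$.

Now suppose that an interpretation on $X$ refutes $A$. Let the \emph{rank} of a
point $x$ be the largest $k$ with $x\in X^{(k)}$. Every point has a neighborhood in
which all other points have smaller rank. Form a classical structure $\M_1$ with
three sorts: the points, the open sets, and $D$. It carries the membership
relation, predicates for the ranks, and the functions $\bar a\mapsto\val{B(\bar a)}$.
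Take elementary extensions $\M_1\prec\cdots\prec\M_n$ with $\M_{i+1}$
$|\M_i|^+$-saturated.

We define a Kripke model, using the monads of nonstandard topology. The worlds are
the pairs $(i,x)$, where $1\le i\le n$ and $x$ is a point of $\M_i$ of rank at most
$n-i$. Put $(i,x)<(j,y)$ if $i<j$ and $y$ belongs to every open set of $\M_i$ which
contains $x$. This relation is transitive, and chains have at most $n$ elements.
The domain at $(i,x)$ is the third sort of $\M_i$. We claim that
\[
(i,x)\Vdash B(\bar a)\quad\text{iff}\quad\M_i\models x\in\val{B(\bar a)},
\]
where for atoms this is the definition of forcing. The right side is persistent,
because $\val{B(\bar a)}$ is an open set of $\M_i$.

By persistence and elementarity, the only step of the induction which needs an
argument is that in which $x$ lies outside the value of an implication or of a
universal formula. In that case $x$ lies in the closure of the exceptional set
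$E$, in the sense of $\M_i$. If $x\in E$, the world $(i,x)$ itself witnesses the
failure. If not, every open set of $\M_i$ containing $x$ contains a point of $E$ of
smaller rank than $x$. In particular $i<n$. By saturation, $\M_{i+1}$ has a point
$y\in E$ of smaller rank than $x$ which lies in all these open sets. Then
$(i+1,y)>(i,x)$ witnesses the failure.

The claim shows that $A$ is not forced at some world $(1,x)$. So $A\notin\Kn_n$.
\end{proof}

\section{Spaces with few quasi-components}\label{few}

We now show that no other Polish space has an r.e.\ logic. Hardness refers to
many-one reductions. The auxiliary predicate symbols of each reduction are taken
to be new.

Let $T$ be the conjunction of the finitely many axioms of $\mathrm{PA}^-$, the
theory of nonnegative parts of discretely ordered rings \cite{Kaye}. We write it
with relation symbols, treating equality as a congruence. We include symbols for
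$a\le b$ and for $a\le b+1$, with their definitions, and a unary symbol $R$ subject
only to the congruence axiom. Modulo the congruence, every model of $T$ is an end
extension of $\N$. A model is \emph{nonstandard} if this extension is proper.

\subsection{Unbounded depth}

Let $\preceq$ be a binary symbol. Let $\Fin$ be the set of classical sentences true
in all structures in which $\preceq$ is a linear preorder with finitely many
equivalence classes.

\begin{lemma}\label{fin}
$\Fin$ is $\Pi^0_2$-hard.
\end{lemma}

\begin{proof}
Let $\theta(c)$ be a $\Sigma_1$ formula of arithmetic. Consider the sentence
\[
T\to\forall c\,\bigl[\forall a\forall b\,(a\preceq b\leftrightarrow a\le b\lor c\le b)
\to\theta(c)\bigr].
\]
In a model of $T$, the displayed preorder has finitely many classes iff $c$ is
standard. True $\Sigma_1$ sentences hold in all models of $T$. So the sentence is in
$\Fin$ iff $\N\models\forall c\,\theta(c)$.
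\end{proof}

The next proof adapts the argument by levels of \cite{BPZ}. Each level is a closed
set contained in the $*$-derivative of the next level. Infinitely many levels would
generate a nonempty set equal to its own derivative.

\begin{theorem}\label{deep}
Let $X$ be Polish of unbounded depth, and suppose that every open subset of $X$
has countably many quasi-components. Then $\Lg(X)$ is $\Pi^0_2$-hard.
\end{theorem}

\begin{proof}
Let $\Ord$ be a classical sentence saying the following: $\preceq$ is a linear
preorder with a least element; every element which is not greatest has an
immediate successor; $\Fst(i)$ holds iff $i$ is least; and $\Suc(i,j)$ holds iff $j$
is an immediate successor of $i$. For a classical sentence $A$, let $A^g$ be
\[
\left\{\begin{array}{l}
(\Ord\land\neg A)^\circ\land\Dec(P)\land{}\\[2pt]
\forall i\forall j\,\bigl(\Suc(i,j)\land\Flat(G(j))\to G(i)\bigr)
\end{array}\right\}
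\to\exists i\,(\Fst(i)\land G(i)).
\]
We show that $A\in\Fin$ iff $A^g\in\Lg(X)$.

Suppose $A$ is false in a structure $M$ in which $\preceq$ is a linear preorder with
$n+1$ classes. As there is no equality in the language, we may take the domain of
$M$ to be $\N$. Expand $M$ to a model of $\Ord$, and let $r(i)\in\{0,\dots,n\}$ be the
position of the class of $i$. Choose an open $V$ with $V^{*n}\neq\emptyset$. On $V$,
interpret the symbols of $M$ as in Lemma~\ref{crisp}(b), and put
\[
\val{G(i)}=V\setminus V^{*(n-r(i))}.
\]
Interpret $P$ by Lemma~\ref{flat}(b) for the sets $V^{*0},\dots,V^{*n}$. Then
$\val{\Flat(G(j))}=\val{G(i)}$ whenever $M\models\Suc(i,j)$. So the antecedent of
$A^g$ has value $V$. The consequent has value $V\setminus V^{*n}\neq V$.

Now suppose that $A\in\Fin$, and that on some open $V$ the antecedent has value $V$
while the consequent does not. By Lemma~\ref{crisp}, every $M_x$ satisfies
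$\Ord\land\neg A$, and so has infinitely many classes. Let $S$ be the set of $x\in V$
for which there are $k\ge0$ and $i_0,\dots,i_k\in D$ with
\[
M_x\models\Fst(i_0)\land\Suc(i_0,i_1)\land\dots\land\Suc(i_{k-1},i_k)
\quad\text{and}\quad x\notin\val{G(i_k)}.
\]
Any point outside the value of the consequent is in $S$, so $S\neq\emptyset$.

Let $x\in S$, with witnesses $i_0,\dots,i_k$. Since $M_x$ has infinitely many
classes, $i_k$ has an immediate successor $i_{k+1}$ in $M_x$. The antecedent gives
$x\notin\val{\Flat(G(i_{k+1}))}$. By Lemma~\ref{flat}(a), $x\in F^*$ for
$F=V\setminus\val{G(i_{k+1})}$. The finitely many atoms $\Fst(i_0)$,
$\Suc(i_0,i_1)$, \dots, $\Suc(i_k,i_{k+1})$ hold on a neighborhood $N$ of $x$, and so
$N\cap F\subseteq S$. Hence $x\in(\cl S)^*$.

As $(\cl S)^*$ is closed, we obtain $(\cl S)^*=\cl S$. This contradicts
Lemma~\ref{baire}.
\end{proof}

\begin{remark}
The bound cannot be raised. The ordinal space $X=\omega^\omega$ is covered by the
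open sets $X\setminus X^{(n)}$ of rank $n$. By Theorem~\ref{rank} its logic is
$\bigcap_n\Kn_n$, which is $\Pi^0_2$.
\end{remark}

\subsection{The isolated points are not dense}

When the depth is bounded, we cannot use levels to define finiteness. We use the
lack of clopen sets instead. If an open set is divided into rings indexed by a
nonstandard model of arithmetic, the cuts of the model produce clopen sets. So if
there are too few clopen sets, the model must be standard.

Let $\Omega$ be the set of sentences in the language of $T$ which are true in
$(\N,R)$ for all $R\subseteq\N$. This set is $\Pi^1_1$-complete \cite{Rogers}. If
$A\in\Omega$, all models of $T\land\neg A$ are nonstandard. Let $U$ be a binary
symbol, write $W(c)$ for $\exists a\,U(c,a)$, and put
\begin{align*}
\Ring\equiv{}&\forall c\forall a\forall b\,\bigl(U(c,a)\land U(c,b)\to a\le b+1\bigr)\land{}\\
&\forall c\forall m\,\bigl(W(c)\lor\forall a\,(a\le m\to\neg U(c,a))\bigr),\\
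\Dense(p)\equiv{}&\forall c\,\bigl(W(c)\lor(W(c)\to p)\bigr)\to p.
\end{align*}
By \eqref{bd}, if $\val p=V\setminus F$, then
\begin{equation}\label{dense}
\val{\Dense(p)}=V\quad\text{iff}\quad
\bigcup_c\partial_F\val{W(c)}\text{ is dense in }F.
\end{equation}

\begin{lemma}\label{standard}
Let $V$ be separable and metrizable, and let $\val p=V\setminus F$ with $F$ nonempty
and crowded. Take the domain $\N$, with the arithmetical symbols interpreted in the
standard way as in Lemma~\ref{crisp}(b). Then $U$ can be interpreted so that $\Ring$
and $\Dense(p)$ have value $V$.
\end{lemma}

\begin{proof}
Fix a metric $\rho$, and let $\{z_c:c\in\N\}$ be dense in $F$. Put
\[
\val{U(c,a)}=\{y\neq z_c: a-1<1/\rho(y,z_c)<a+1\}.
\]
Then $\val{W(c)}=V\setminus\{z_c\}$, and the first conjunct of $\Ring$ holds. The
second holds because the open ball of radius $1/(m+1)$ around $z_c$ misses
$\val{U(c,a)}$ for all $a\le m$. Since $F$ is crowded,
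$z_c\in\partial_F\val{W(c)}$. Now apply \eqref{dense}.
\end{proof}

\begin{lemma}\label{nonstandard}
Let $A\in\Omega$, and suppose that $(T\land\neg A)^\circ\land\Ring$ has value $V$. Let
$Y$ be a subset of a single quasi-component of $V$. Then each $\val{W(c)}\cap Y$ is a
union of clopen subsets of $Y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{crisp}, the points $y\in Y$ all have the same structure $M_y=M$, which
is a nonstandard model of $T$. Fix $c$ and $a$, and put
\[
J=\{b:M\models b\le a+k\text{ for some }k\in\N\},\qquad
H=Y\cap\bigcup_{b\in J}\val{U(c,b)}.
\]
The set $H$ is open in $Y$, and $Y\cap\val{U(c,a)}\subseteq H\subseteq\val{W(c)}$. So it
suffices to show that $H$ is closed in $Y$.

Let $z\in Y\cap\cl H$. Choose $m$ with $M\models m=a+e$ for a nonstandard $e$. Then $m$
is an upper bound of $J$. Hence the open set
$\val{\forall b\,(b\le m\to\neg U(c,b))}$ is disjoint from $H$, and so it does not
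contain $z$. By the second conjunct of $\Ring$, $z\in\val{U(c,b')}$ for some $b'$.
This open set meets $H$, say at a point of $Y\cap\val{U(c,b)}$ with $b\in J$. The
first conjunct, at that point, gives $M\models b'\le b+1$. So $b'\in J$ and $z\in H$.
\end{proof}

\begin{theorem}\label{notdense}
Let $X$ be separable and metrizable, and suppose its isolated points are not
dense. If every nonempty open subset of $X$ has a quasi-component with nonempty
interior, then $\Lg(X)$ is $\Pi^1_1$-hard.
\end{theorem}

\begin{proof}
Let $A^h\equiv\neg\bigl((T\land\neg A)^\circ\land\Ring\land\Dense(\bot)\bigr)$. We show
that $A\in\Omega$ iff $A^h\in\Lg(X)$.

If $A\notin\Omega$, take a nonempty crowded open $V\subseteq X$. By
Lemmas~\ref{crisp}(b) and~\ref{standard}, the conjunction can be given the value $V$.
So $A^h\notin\Lg(X)$.

Suppose $A\in\Omega$ and the conjunction has value $V$ on a nonempty open $V$. Let $Y$
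be the nonempty interior of a quasi-component of $V$. The open set $Y$ in turn has a
quasi-component $Q$ with nonempty interior. By Lemma~\ref{nonstandard}, each
$\val{W(c)}$ contains $Q$ or is disjoint from it. So $\intr Q$ meets no
$\partial_V\val{W(c)}$, contrary to \eqref{dense}.
\end{proof}

Together with Theorem~\ref{criterion}, this settles all the spaces in Tarski's
theorem, whether Polish or not.

\begin{corollary}
If $X$ is a nonempty crowded separable metrizable space, then $\Lg(X)$ either
equals $\IL$ or is $\Pi^1_1$-hard.
\end{corollary}

\subsection{Bounded depth}

If the isolated points are dense, $\Dense(\bot)$ always has empty value, so we must
work inside a nowhere dense closed set $F$. This causes a difficulty.
Lemma~\ref{nonstandard} gives clopen subsets of a subspace, whereas our hypothesis
concerns open subsets of $X$. We overcome it by making $F$ carry as many derivatives
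as the space allows. This forces $F$ to contain a point near which the perfect kernel
lies in one quasi-component.

\begin{theorem}\label{shallow}
Let $X$ be an uncountable Polish space of bounded depth, and suppose that every open
subset of $X$ has countably many quasi-components. Then $\Lg(X)$ is $\Pi^1_1$-hard.
\end{theorem}

\begin{proof}
Let $K\neq\emptyset$ be the perfect kernel of $X$. Since the depth is bounded, there
is a greatest $n\ge0$ such that $(K\cap V)^{*n}\ne\emptyset$ for some open $V$. Let
$p_0,\dots,p_n$ be nullary predicate symbols, and let $A^k$ be
\[
\left\{\begin{array}{l}
(T\land\neg A)^\circ\land\Ring\land\Dense(p_n)\land{}\\[2pt]
\Dec(P)\land\bigwedge_{i<n}\bigl(\Flat(p_{i+1})\to p_i\bigr)
\end{array}\right\}\to p_0.
\]
We show that $A\in\Omega$ iff $A^k\in\Lg(X)$.

If $A\notin\Omega$, choose $V$ with $(K\cap V)^{*n}\neq\emptyset$, and put
$\val{p_i}=V\setminus(K\cap V)^{*(n-i)}$. The set $K\cap V$ is nonempty and crowded. By
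Lemmas~\ref{crisp}(b), \ref{flat}(b) and~\ref{standard}, the antecedent can be given
the value $V$. But $\val{p_0}\neq V$, so $A^k\notin\Lg(X)$.

Now suppose that $A\in\Omega$, and that on some open $V$ the antecedent has value $V$
while $\val{p_0}\ne V$. Put $F_i=V\setminus\val{p_i}$ and $F=F_n$. By
Lemma~\ref{flat}(a), $F_i\subseteq F_{i+1}^*$ for $i<n$. Hence
$F^{*n}\supseteq F_0\neq\emptyset$. No point of any $\partial_F\val{W(c)}$ is isolated
in $F$, and by \eqref{dense} such points are dense in $F$. So $F$ is crowded, and
$F\subseteq K$.

If $F\subseteq(K\cap V)^*$, then $(K\cap V)^{*(n+1)}\supseteq F^{*n}\ne\emptyset$, against
the choice of $n$. So some point of $F$ has an open neighborhood $N\subseteq V$ such
that $Y=N\cap K$ lies in one quasi-component of $V$. By Lemma~\ref{nonstandard}, each
$\val{W(c)}\cap Y$ is a union of clopen subsets of $Y$. By Lemma~\ref{extend}, these
extend to clopen subsets of $N$. Therefore, for each quasi-component $Q$ of $N$ and
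each $c$, the set $Q\cap Y$ is contained in $\val{W(c)}$ or disjoint from it.

The Polish space $N$ has countably many quasi-components, and $F\cap N$ is nonempty and
closed in $N$. By Lemma~\ref{baire}, there are an open $N'\subseteq N$ and a
quasi-component $Q$ of $N$ with $\emptyset\ne N'\cap F\subseteq Q$. Since
$N'\cap F\subseteq Q\cap Y$, the set $N'$ meets no $\partial_F\val{W(c)}$. This
contradicts \eqref{dense}.
\end{proof}

We can now put the cases together.

\begin{proof}[Proof of Theorem~\ref{main}]
In cases (1), (2) and (3), the logic is as stated by Theorems~\ref{rank}, \ref{dns}
and~\ref{criterion}, and so it is r.e.

Suppose none of the three holds. If the isolated points are not dense,
Theorem~\ref{notdense} applies, because (3) fails. If they are dense, then every open
subset has countably many quasi-components, because (2) fails. If the depth is
unbounded, Theorem~\ref{deep} applies. If it is bounded, $X$ must be uncountable:
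otherwise $X^{(k)}=X^{*k}$ would be empty for some $k$, and (1) would hold. So
Theorem~\ref{shallow} applies. In each case $\Lg(X)$ is $\Pi^0_2$-hard, and hence not
r.e.
\end{proof}

\section{The $\bot$-free fragment}\label{fragment}

Without $\bot$, the logic depends on all closed subspaces of $X$. As a result
quasi-components no longer matter, and the ordinary Cantor--Bendixson analysis decides
axiomatizability.

Let $q$ be a new nullary symbol. Obtain $A^q$ from $A$ by replacing $\bot$ by $q$, and
every other atom $B$ by $B\lor q$.

\begin{lemma}\label{closed}
(a) $A^q\in\Lg(X)$ iff $A\in\Lg(F)$ for all nonempty closed $F\subseteq X$.

(b) If $A\in\Lg(X)$ is $\bot$-free, then $A\in\Lg(F)$ for all nonempty closed
$F\subseteq X$.
\end{lemma}

\begin{proof}
The open sets containing $X\setminus F$ are closed under the operations for
$\land,\lor,\to,\exists,\forall$. Intersecting with $F$ is an order isomorphism from
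these sets onto the open subsets of $F$, so it preserves those operations. It sends
$X\setminus F$ to $\emptyset$. For (a), take $F=X\setminus\val q$. For (b), give all atoms
values containing $X\setminus F$.
\end{proof}

\begin{theorem}
Let $X$ be a nonempty Polish space. The $\bot$-free fragment of $\Lg(X)$ is r.e.\ iff
$X$ is uncountable or has finite rank. For uncountable $X$ it is the $\bot$-free
fragment of $\IL$.
\end{theorem}

\begin{proof}
An uncountable Polish space has a closed subspace homeomorphic to the Cantor space
\cite{Kechris}. So the last claim follows from Lemma~\ref{closed}(b) and
Theorem~\ref{criterion}. Finite rank is covered by Theorem~\ref{rank}.

Let $X$ be countable and not of finite rank, so that its depth is unbounded. The proof
of Theorem~\ref{deep} shows that if $A\notin\Fin$, then $A^g\notin\Lg(X)$. It also shows
that if $A\in\Fin$, then $A^g$ is valid in every countable Polish space, and so in every
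closed subspace of $X$. By Lemma~\ref{closed}(a), $A\in\Fin$ iff $(A^g)^q\in\Lg(X)$.
\end{proof}

\section{Locally connected spaces}\label{lc}

Among the spaces whose logic is not r.e., the locally connected ones admit an analogue
of Tarski's theorem. We use the Mazurkiewicz--Moore--Menger theorem: connected open
subsets of a locally connected Polish space are path connected
\cite[\S50]{Kuratowski}.

\begin{lemma}\label{generic}
Suppose that either
\begin{enumerate}
\item[(a)] $X=\R$, and $Y$ is nonempty, crowded, separable and metrizable; or
\item[(b)] $Y=\R$, and $X$ is a locally connected Polish space.
\end{enumerate}
Given $x_0\in X$ and countably many sets $E_j\subseteq X$, there is a continuous
$g\colon Y\to X$ with $x_0\in g(Y)$ and $g^{-1}(\cl E_j)=\cl g^{-1}(E_j)$ for all $j$.
\end{lemma}

\begin{proof}
Fix a complete metric on $X$, the usual one in case (a). Fix a countable base of
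nonempty sets for $Y$, consisting of bounded intervals in case (b). We may assume that
the $E_j$ are nonempty. We first prove a perturbation property.
\begin{quote}
$(*)$ Let $g$ be continuous, $N$ basic, $\Phi\subseteq Y$ finite and $\varepsilon>0$.
Suppose $g(N)$ has distance $0$ from $E$. Then there is a continuous $g'$, uniformly
within $\varepsilon$ of $g$ and equal to $g$ on $\Phi$, such that $g'(N)$ meets $E$.
\end{quote}
In case (a), $N\setminus\Phi$ is dense in $N$. So there are $y\in N\setminus\Phi$ and
$e\in E$ with $|e-g(y)|<\varepsilon$. Put $g'=g+(e-g(y))h$, where $h\colon Y\to[0,1]$ is
continuous, $h(y)=1$, and $h$ vanishes on $\Phi$.

In case (b), compactness gives $t\in\cl N$ with $g(t)\in\cl E$. Let $O$ be a connected
open neighborhood of $g(t)$ of diameter less than $\varepsilon$. Choose a nondegenerate
interval $[u,v]\subseteq(N\cap g^{-1}(O))\setminus\Phi$. On $[u,v]$, replace $g$ by a path
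in $O$ from $g(u)$ to $g(v)$ through a point of $E$. This proves $(*)$.

Start with the constant map $g_0=x_0$, a one-point set $\Phi_0$, and $\varepsilon_0=1$.
Enumerate the pairs $(N,E_j)$. At step $s$, let $\delta$ be the distance of $g_s(N)$ from
$E_j$, for the $s$-th pair.
\begin{itemize}
\item If $\delta>0$, keep $g_s$ and $\Phi_s$, and choose
$0<\varepsilon_{s+1}<\min(\delta,\varepsilon_s/2)$.
\item If $\delta=0$, put $\varepsilon_{s+1}=\varepsilon_s/2$ and obtain $g_{s+1}$ from $(*)$
with $\Phi_s$ and $\varepsilon_{s+1}$. Form $\Phi_{s+1}$ by adding to $\Phi_s$ a point
$y\in N$ with $g_{s+1}(y)\in E_j$.
\end{itemize}
The maps $g_s$ converge uniformly to a continuous $g$, which agrees with $g_s$ on
$\Phi_s$. In particular $x_0\in g(Y)$. If the first alternative occurred at step $s$, then
$g$ is within $\varepsilon_{s+1}<\delta$ of $g_s$, so $g(N)$ misses $\cl E_j$. If the second
occurred, $g(N)$ meets $E_j$. Hence $g^{-1}(\cl E_j)\subseteq\cl g^{-1}(E_j)$. The other
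inclusion holds by continuity.
\end{proof}

\begin{theorem}
If $Y$ is nonempty, crowded, separable and metrizable, then
$\IL\subseteq\Lg(Y)\subseteq\Lg(\R)$. If $Y$ is moreover Polish and locally connected,
then $\Lg(Y)=\Lg(\R)$.
\end{theorem}

\begin{proof}
It suffices to show $\Lg(Y)\subseteq\Lg(X)$ for each pair of spaces as in
Lemma~\ref{generic}. Suppose $x_0\notin\val A$ in an interpretation on $X$. By
Lemma~\ref{LS} we may take the domain to be countable, so there are only countably many
exceptional sets. Apply Lemma~\ref{generic} to these sets and $x_0$. By Lemma~\ref{pull},
the resulting interpretation on $Y$ refutes $A$.
\end{proof}

Thus all separable metrizable manifolds of positive dimension have the same logic, and
they share it with the Sierpi\'nski carpet, the Hilbert cube and separable Hilbert space.

\section{Conclusion}

The axiomatizable logics of Polish spaces are $\Kn_1,\Kn_2,\dots$, $\IL_0$ and $\IL$, and
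we have determined the spaces which give each of them. The list runs parallel to the one
for G\"odel logics in \cite{BPZ}, which consists of the finite-valued logics, the logic
with $0$ isolated, and the standard logic. The part played there by the perfect kernel is
played here by the sets with $F^*=F$.

Several questions remain. Our classification does not cover all separable metrizable
spaces with dense isolated points. Without the Baire property, an open set with countably
many quasi-components may contain a nonempty $F$ with $F^*=F$, and then neither
Theorem~\ref{dns} nor Lemma~\ref{baire} applies. We also do not know whether the criterion
of Theorem~\ref{criterion} holds for nonseparable metrizable spaces, where Kremer's theorem
covers the zero-dimensional case. Finally, we have not determined how many non-r.e.\ logics
of Polish spaces there are, or how their degrees depend on the transfinite iterates of the
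operation $*$.

\end{document}
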